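\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\title[The hydrostatic limit with white noise]{The hydrostatic limit of the
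two-dimensional Navier--Stokes equations with space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Navier--Stokes equations in a two-dimensional channel of aspect ratio $\eps$
are considered with a space-time white noise of intensity $\sigma$ which preserves
the Gaussian enstrophy measure. We show that the deterministic primitive equations
describe the limit $\eps\to0$ if and only if $\sigma^2/\eps\to0$. If $\sigma^2/\eps$
has a positive finite limit, then the limit equation contains an explicit,
\emph{non-local vertical eddy viscosity}. For fixed $\sigma$ and dissipation
$(-\Delta)^\theta$, $\theta\ge1$, the stationary solutions converge if and only if
$\theta>3/2$. In this range the stochastic primitive equations are well-posed in law.
\end{abstract}
\maketitle

\section{Introduction}

Consider an incompressible fluid in a channel of aspect ratio $\eps>0$, with
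horizontal viscosity $1$ and vertical viscosity $\eps^2$. After rescaling the
channel to $\cD=\T\times(0,\pi)$, where $\T=\R/2\pi\Z$, the velocity $(v,w)$ and the
pressure $p$ satisfy
\begin{equation}\label{eq:NS}
\left\{\begin{array}{rl}
\partial_tv+v\partial_xv+w\partial_zv-\Delta v+\partial_xp&=\sqrt2\,\sigma\xi_1,\\[2pt]
\eps^2(\partial_tw+v\partial_xw+w\partial_zw-\Delta w)+\partial_zp&=\sqrt2\,\sigma\xi_2,\\[2pt]
\partial_xv+\partial_zw&=0.
\end{array}\right.
\end{equation}
Here $\xi_1,\xi_2$ are independent space-time white noises. The second one enters
at the order of the hydrostatic balance, as a random buoyancy would. For $\sigma=0$
the solutions converge as $\eps\to0$ to those of the primitive equations, which are
\eqref{eq:NS} with $\eps=0$. This is the \emph{hydrostatic approximation}.

This article determines when the approximation survives the noise. For $\eps>0$ the
system is of the type solved by Da Prato and Debussche \cite{DD02}. For $\eps=0$
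and $\sigma>0$ it is much more singular, because $w$ has one horizontal derivative
less than $v$. Grotto and Pappalettera \cite{GrP22} found a formally invariant
Gaussian measure for this case. Replacing $-\Delta$ by $(-\Delta)^\theta$ and
adapting the noise, they proved existence of stationary solutions for $\theta>2$
and pathwise uniqueness for $\theta>3$. The range $\theta\le2$, which contains the
physical viscosity $\theta=1$, remained open.

We show that the threshold is $\theta=3/2$. Above it, the stochastic primitive
equations have a solution which is unique in law, and this solution is the limit of
both the Galerkin and the Navier--Stokes approximations. At and below it, neither
approximation has a limit at fixed noise intensity. A non-trivial limit reappears
if the noise vanishes at the right rate. For \eqref{eq:NS} this rate is
$\sigma^2/\eps\to\tau\in(0,\infty)$. The vorticity then converges to the solution of
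the \emph{deterministic} equation
\begin{equation}\label{eq:intro}
\partial_t\om+v\partial_x\om+w\partial_z\om-\Delta\om
=2\tau\,\partial_z\int_0^\pi\Gamma(z,z')\big(\partial_z\om(x,z)-\partial_z\om(x,z')\big)\dd z',
\end{equation}
where $\om=\partial_zv$, $\Gamma=\frac1{4\pi}\int_0^\infty G_\kappa^2\dd\kappa$, and
$G_\kappa$ is the Dirichlet Green function of $\kappa^2-\partial_z^2$. So a noise
which tends to zero changes the limit by a term of order one. The precise statements
are Theorems~\ref{thm:wp} and~\ref{thm:eddy}.

The proof has three steps. First, we estimate the non-linearity anisotropically.
Its divergent part comes only from modes of high horizontal and bounded vertical
frequency, and the sum over these modes is of size $\eps^{-1}$ for $\theta=1$.

Secondly, we write the high frequency part of the non-linearity as the
Ornstein--Uhlenbeck generator applied to a quadratic corrector. It\^o's formula
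replaces this part by a linear term, which is the eddy viscosity, and by a cubic
remainder.

Thirdly, we have to control the remainder far from equilibrium, since the density of
the initial law is of size $e^{C/\sigma^2}$. We estimate the stationary process in
$L^p$ with $p=4/\sigma^2$, which absorbs this density at the cost of a constant.
Hypercontractivity is too crude for such $p$. We use instead a moment bound which
separates the Hilbert--Schmidt norm of a kernel from its operator norm.

The primitive equations go back, in their mathematical form, to Lions, Temam and
Wang \cite{LTW92}. The deterministic hydrostatic approximation was justified by
Az\'erad and Guill\'en \cite{AG01} for weak solutions, and with a rate by Li and
Titi \cite{LT19} and by Furukawa et al.\ \cite{FGHHKW20}. For models with transport
noise see \cite{DMM26}. All these works concern function-valued solutions.

Several of our tools are known. The It\^o trick is used as in Gubinelli and Jara
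\cite{GJ13}. The notion of solution and the uniqueness argument in
Subsection~\ref{sec:wp} are those of Gubinelli and Perkowski \cite{GuP20} and of
Gr\"afner, Perkowski and Popat \cite{GPP24}; what is new there is the bound
\eqref{eq:sum}, which makes them applicable. Correctors of the above kind yield
enhanced diffusivities for equilibrium fluctuations, with a linear limit, in
\cite{CGT24,JP24}. Out of equilibrium they go back to the work on lattice gases in
\cite{EMY96,QY98}. Small noise limits of the Landau--Lifshitz--Navier--Stokes
equations are studied in \cite{GHW23}. The divergence at $\theta=3/2$ is a blow-up
of variance in the sense of \cite{Hai25,GT25}. Eddy viscosities are also known to
arise from transport noise, see \cite{FGL21}, whereas here the noise is additive
and the effect is produced by the non-linearity.

Section~\ref{sec:form} gives the vorticity formulation. Section~\ref{sec:det}
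treats the deterministic limit equation, and Section~\ref{sec:gauss} contains the
Gaussian estimates. The main results are stated and proved in
Section~\ref{sec:main}.

\section{Formulation in terms of the vorticity}\label{sec:form}

We impose $w=\partial_zv=0$ at $z\in\{0,\pi\}$ and $\int_0^\pi v\dd z=0$; the mean
horizontal force is balanced by a uniform pressure gradient. The vorticity
$\om=\partial_zv-\eps^2\partial_xw$ vanishes on the walls, and
\[
(v,w)=(-\partial_z\psi,\partial_x\psi),\qquad
\psi=A_\eps\om:=(-\partial_z^2-\eps^2\partial_x^2)^{-1}\om,
\]
with Dirichlet conditions. Put
$\{\psi,g\}=\partial_x\psi\,\partial_zg-\partial_z\psi\,\partial_xg$, and let
$\Lambda=(-\Delta)^\theta$ be a power of the Dirichlet Laplacian in $H=L^2(\cD)$.
We write $\ip{\cdot,\cdot}$ and $\|\cdot\|$ for the inner product and the norm of
$H$. The equation studied below is
\begin{equation}\label{eq:vort}
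\mathrm d\om+\big(\Lambda\om+\{A_\eps\om,\om\}\big)\dd t=\sqrt2\,\sigma\Lambda^{1/2}\dd W,
\end{equation}
where $W$ is a cylindrical Wiener process on $H$. For $\theta=1$ it is the curl of
\eqref{eq:NS}, because $\partial_z\xi_1-\partial_x\xi_2$ has the law of
$(-\Delta)^{1/2}\partial_tW$. For $\eps=0$ it is the equation of \cite{GrP22}.
Throughout,
\[
\theta\ge1,\qquad \eps\in[0,\tfrac12],\qquad \sigma\in(0,1],\qquad N\in[2,\infty].
\]

Let $J=\Z\times\{1,2,\dots\}$ and $e_j=\rho_{j_1}(x)s_{j_2}(z)$ for $j\in J$. Here
$s_m=\sqrt{2/\pi}\sin mz$ and $\rho_0=(2\pi)^{-1/2}$, while
$\rho_n=\pi^{-1/2}\cos nx$ and $\rho_{-n}=\pi^{-1/2}\sin nx$ for $n>0$. Then
\[
\Lambda e_j=\lambda_je_j,\quad \lambda_j=|j|^{2\theta},\qquad
A_\eps e_j=a(j)e_j,\quad a(j)=(j_2^2+\eps^2j_1^2)^{-1}.
\]
Denote by $\cS$ the span of the $e_j$, by $\Pi_N$ the projection onto the modes
$|j|\le N$, and by $H^\theta$ the domain of $\Lambda^{1/2}$. Note that
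$H^\theta\subset H^1_0(\cD)$. We identify $\om$ with its coordinates
$\om_j=\ip{\om,e_j}$. The \emph{enstrophy measure} $\mu=\mu_\sigma$ on $\R^J$ makes
them independent, centered Gaussians of variance $\sigma^2$.

The non-linearity is described by the form
\[
q_\eps(f,g;\ph)=-\tfrac12\ip{\{A_\eps f,g\}+\{A_\eps g,f\},\ph}
=\tfrac12\ip{\{A_\eps f,\ph\},g}+\tfrac12\ip{\{A_\eps g,\ph\},f}.
\]
We set $q(f,g;\ph)=q_\eps(\Pi_Nf,\Pi_Ng;\Pi_N\ph)$ and $Q_\ph(\om)=q(\om,\om;\ph)$.
For $N<\infty$ the Galerkin approximation of \eqref{eq:vort} is
\begin{equation}\label{eq:gal}
\mathrm d\om_j=\big(-\lambda_j\om_j+Q_{e_j}(\om)\big)\dd t+\sqrt{2\lambda_j}\,\sigma\dd W_j,
\qquad j\in J.
\end{equation}
For $f,\ph\in\cS$ one has
\begin{equation}\label{eq:alg}
q(f,f;f)=0,\qquad q(e_j,e_j;\ph)=0,\qquad q(e_j,f;e_j)=0.
\end{equation}
The first identity is the conservation of enstrophy, the second holds because $e_j$
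is an eigenfunction of $A_\eps$, and the third follows from these by polarization.

The size of the ultraviolet divergence is measured by
\begin{equation}\label{eq:D}
D=\begin{cases}L^{3-2\theta},&\theta<3/2,\\ \log L,&\theta=3/2,\\ 1,&\theta>3/2,\end{cases}
\qquad\text{where } L=\min\{\eps^{-1},N\}.
\end{equation}
For $\theta\le3/2$ we consider two ways of letting $L\to\infty$:
\begin{itemize}
\item[(NS)] $\eps\to0$ with $\eps>0$ and $\eps N\to\infty$, where $N=\infty$ is allowed;
\item[(G)] $\eps=0$ and $N\to\infty$ with $N<\infty$.
\end{itemize}
Constants in $\lesssim$ may depend on $\theta$, on the final time $T$, on the number
$C_0$ in \eqref{eq:init} and on a test function which has been fixed. They never
depend on $\eps$, $N$, $\sigma$ or on the frequency cut-off $K$ used below.

\section{Deterministic theory}\label{sec:det}

\subsection{The eddy viscosity}
Let $1\le\theta\le3/2$. For $\kappa>0$ and $0\le z\le z'\le\pi$ put
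\[
G_\kappa(z,z')=G_\kappa(z',z)=\frac{\sinh(\kappa z)\sinh(\kappa(\pi-z'))}{\kappa\sinh(\kappa\pi)},
\]
and let $G_0$ be the limit as $\kappa\to0$. Define a measure $\nu$ on $[0,\infty)$ by
\[
\nu=\begin{cases}\kappa^{2-2\theta}\dd\kappa&\text{in case (NS) with }\theta<3/2,\\
(3-2\theta)^{-1}\delta_0&\text{in case (G) with }\theta<3/2,\\
\delta_0&\text{for }\theta=3/2,\end{cases}
\]
and set $\Gamma=\frac1{4\pi}\int G_\kappa^2\dd\nu(\kappa)$. The \emph{eddy viscosity}
is the non-negative form
\[
\cK(g,\ph)=\int_\T\int_0^\pi\!\!\int_0^\pi\Gamma(z,z')
\big(g_z(x,z)-g_z(x,z')\big)\big(\ph_z(x,z)-\ph_z(x,z')\big)\dd z\dd z'\dd x .
\]

\begin{lemma}[Properties of the eddy viscosity]\label{lem:K}
The form $\cK$ is bounded on $H^1(\cD)$. Let $g\in H^\theta$. If $\cK(g,\ph)=0$ for
all $\ph\in\cS$, then $g=0$. Moreover,
$\cK(g,A_0g)\ge-C\|g\|\,\|\partial_zA_0g\|$.
\end{lemma}

\begin{proof}
The explicit formula gives $|\partial_zG_\kappa|\le e^{-\kappa|z-z'|}$, and hence
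$0\le G_\kappa\le\min\{\pi,\kappa^{-1}\}$. Since $\min\{\pi,\kappa^{-1}\}^2$ is
$\nu$-integrable, $\Gamma$ is bounded and
\begin{equation}\label{eq:schur}
\sup_{z'}\int_0^\pi|\partial_z\Gamma|\dd z+\sup_z\int_0^\pi|\partial_z\Gamma|\dd z'<\infty .
\end{equation}
In particular $\cK$ is bounded on $H^1(\cD)$. If $\cK(g,\cdot)$ vanishes on $\cS$,
then $\cK(g,g)=0$ by density. As $\Gamma>0$ on $(0,\pi)^2$, the function $g_z$ does
not depend on $z$, and the Dirichlet conditions force $g=0$.

Finally, let $y=-\partial_zA_0g$, so that $y_z=g$. We suppress $x$, use the symmetry
of $\Gamma$ and integrate by parts in $z$:
\begin{align*}
\cK(g,A_0g)&=-2\iiint\Gamma\,g_z(z)\big(y(z)-y(z')\big)\\
&=2\iiint\Gamma\,g(z)^2+2\iiint\partial_z\Gamma\,g(z)\big(y(z)-y(z')\big).
\end{align*}
The first term is non-negative. The second is bounded by $C\|g\|\|y\|$ by
\eqref{eq:schur} and Schur's test.
\end{proof}

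\subsection{The primitive equations with eddy viscosity}
Let $\tau\ge0$ and $\bar\om\in H$. A \emph{weak solution} of the primitive equations
with eddy viscosity $\tau\cK$ is a weakly continuous function $\om\colon[0,T]\to H$
which belongs to $L^2(0,T;H^\theta)$ and satisfies
\begin{equation}\label{eq:limit}
\ip{\om_t-\bar\om,\ph}=\int_0^t\big(-\ip{\om_s,\Lambda\ph}+q_0(\om_s,\om_s;\ph)
-\tau\cK(\om_s,\ph)\big)\dd s
\end{equation}
for all $\ph\in\cS$ and $t\le T$. For $\theta=1$ in case (NS) this is the weak form
of \eqref{eq:intro}. Existence will follow from Theorem~\ref{thm:eddy}. For $\tau=0$
the next result is known, compare \cite{BGMR03}, and we follow the same energy
argument.

\begin{proposition}[Uniqueness for the limit equation]\label{prop:uniq}
There is at most one weak solution of \eqref{eq:limit}.
\end{proposition}

\begin{proof}
For $\om\in H^\theta$ let $\psi=A_0\om$ and $(v,w)=(-\psi_z,\psi_x)$. Then $v_z=\om$,
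$w_z=-v_x$, the vertical mean of $v$ is zero, and $w$ vanishes on the walls. Hence
\begin{equation}\label{eq:aniso}
\|v\|_{L^\infty}\lesssim\|\om\|_{L^\infty_xL^2_z}\lesssim\|\om\|^{1/2}\|\om\|_{H^1}^{1/2},
\qquad \|w\|_{L^2_xL^\infty_z}\lesssim\|v_x\|\lesssim\|\om\|_{H^1}.
\end{equation}
From $\{\psi,\om\}=\partial_z\big((v^2)_x+(wv)_z\big)$ we get
$q_0(\om,\om;\ph)=-\int_\cD(v^2\ph_{xz}+wv\ph_{zz})$. For a weak solution,
\eqref{eq:aniso} gives $v^2\in L^2(0,T;H)$ and $wv\in L^1(0,T;H)$.

Let $\om,\tilde\om$ be two weak solutions, and mark their differences by a star. The
coordinates of $\om_*$ are absolutely continuous, so we may test with $\Pi_n\psi_*$.
The above integrability allows us to let $n\to\infty$. We have
$\ip{\om_*,\psi_*}=\|v_*\|^2$, and the dissipation is at least $\|\nabla v_*\|^2$.
Integration by parts turns the difference of the non-linear terms into
\[
\int_\cD(v+\tilde v)v_*\partial_xv_*+\int_\cD(wv_*+w_*\tilde v)\partial_zv_*
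=2\int_\cD\tilde v\,v_*\partial_xv_*-\int_\cD w_*\tilde\om\,v_* .
\]
By \eqref{eq:aniso} this is at most
$C\|\tilde\om\|_{L^\infty_xL^2_z}\|v_*\|\|\partial_xv_*\|$. By Lemma~\ref{lem:K},
$-\cK(\om_*,\psi_*)\le C\|v_*\|\|\partial_zv_*\|$. Therefore
\[
\|v_*(t)\|^2\le C\int_0^t\big(\tau^2+\|\tilde\om\|\|\tilde\om\|_{H^1}\big)\|v_*\|^2\dd s,
\]
and Gronwall's lemma yields $v_*=0$.
\end{proof}

\section{Gaussian estimates}\label{sec:gauss}

\subsection{The generator and the It\^o trick}
In this section $N<\infty$. Let $\cP$ be the space of polynomials in finitely many
coordinates, and write $\partial X=(\partial_jX)_{j\in J}$ for the gradient of
$X\in\cP$. The generator of \eqref{eq:gal} is $\cL=\cL_0+\cG$, where
\[
\cL_0=\sum_j\lambda_j(\sigma^2\partial_j^2-\om_j\partial_j),\qquad
\cG=\sum_jQ_{e_j}\partial_j .
\]
By \eqref{eq:alg}, the vector field $(Q_{e_j})_{|j|\le N}$ is tangent to spheres and
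divergence free. Consequently \eqref{eq:gal} has global solutions, $\mu$ is
invariant, and $\cG$ is antisymmetric in $L^2(\mu)$. We denote the law of the
stationary process by $\PP_\mu$. Its time reversal has the generator $\cL_0-\cG$.

For $X\in\cP$ the process $M^X_t=X(\om_t)-X(\om_0)-\int_0^t\cL X\dd s$ is a
martingale with
$\mathrm d\ip{M^X}=2\sigma^2\|\Lambda^{1/2}\partial X\|^2\dd t$. Let $\widehat M^X$ be
the corresponding martingale of $(\om_{T-t})_{t\le T}$. Adding the two It\^o formulas
gives, under $\PP_\mu$, the \emph{It\^o trick} \cite{GJ13}
\begin{equation}\label{eq:trick}
-2\int_s^t\cL_0X(\om_r)\dd r=M^X_t-M^X_s+\widehat M^X_{T-s}-\widehat M^X_{T-t}.
\end{equation}

\subsection{Moments of Wick polynomials}
A finitely supported, symmetric kernel $x$ on $J^n$ defines the Wick polynomial
\[
X=\sum x(j^1,\dots,j^n)\,{:}\om_{j^1}\cdots\om_{j^n}{:}
\]
of degree $n$. One has $\E_\mu X^2=n!\,\sigma^{2n}\|x\|_2^2$, where $\|x\|_2$ is the
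$\ell^2$-norm, and $\cL_0$ multiplies the kernel by
$-(\lambda_{j^1}+\dots+\lambda_{j^n})$. The kernel of an $H$-valued Wick polynomial
has one further index. For any kernel $x$ with $n$ indices put
\[
\|x\|_*=\sup\sum|x(j^1,\dots,j^n)|\,|f^1_{j^1}|\cdots|f^n_{j^n}|,\qquad
[x]=\sigma\|x\|_2+\|x\|_*,
\]
where the supremum is over unit vectors $f^1,\dots,f^n\in\ell^2$. Both norms are
monotone in $|x|$, and $\|x\|_*\le\|x\|_2$. For a scalar Wick polynomial we set
\[
\tn X=\big[\,x\,(\lambda_{j^1}+\dots+\lambda_{j^n})^{-1/2}\big].
\]
For instance, $\tn{\ip{\om,g}}\le2\|\Lambda^{-1/2}g\|$. From now on
\[
p=4\sigma^{-2}\ge4 .
\]
The following iteration of a Gaussian Poincar\'e inequality is as in \cite{AW15}.

\begin{lemma}[High moments]\label{lem:mom}
Let $Y$ be a scalar or $H$-valued Wick polynomial of degree at most two with kernel
$y$. Then $\|Y\|_{L^p(\mu)}\lesssim[y]$.
\end{lemma}

\begin{proof}
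For a locally Lipschitz function $\Phi$ of finitely many coordinates one has
$\|\Phi-\E_\mu\Phi\|_{L^p}\le C\sigma\sqrt p\,\|\partial\Phi\|_{L^p}$ with a
universal constant, see \cite{Pis86}. Here $\sigma\sqrt p=2$. We apply this to
$\Phi=\|Y\|$. Degree zero is trivial. In degree one, $\E_\mu\Phi\le\sigma\|y\|_2$ and
$\Phi$ is $\|y\|_*$-Lipschitz. In degree two,
$\E_\mu\Phi\le\sqrt2\,\sigma^2\|y\|_2$ and $\|\partial\Phi\|\le2\Psi$, where $\Psi$ is
the operator norm of the matrix $y(\om,\cdot,\cdot)$. Now
$\E_\mu\Psi\le\sigma\|y\|_2$ and $\Psi$ is $\|y\|_*$-Lipschitz, so that
$\|\Psi\|_{L^p}\lesssim[y]$.
\end{proof}

\subsection{Estimates out of equilibrium}
We consider initial laws $f\mu$ with
\begin{equation}\label{eq:init}
\|f\|_{L^2(\mu)}\le\exp(C_0/\sigma^2),
\end{equation}
and write $\PP=f(\om_0)\PP_\mu$ for the law of the solution. The main example is
$\om_0=\bar\om+\sigma\zeta$ with $\bar\om\in H$ and a spatial white noise $\zeta$. By
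the Cameron--Martin formula it satisfies \eqref{eq:init} with $C_0=\|\bar\om\|^2/2$.

\begin{proposition}[Transfer from equilibrium]\label{prop:transfer}
Assume \eqref{eq:init}. For every functional $Y$ of the path and every event $E$,
\begin{equation}\label{eq:transfer}
\|Y\|_{L^2(\PP)}\le e^{C_0/2}\|Y\|_{L^p(\PP_\mu)},\qquad
\PP(E)\le e^{C_0/\sigma^2}\PP_\mu(E)^{1/2}.
\end{equation}
If $X$ is a Wick polynomial of degree $1$, $2$ or $3$ and $V=(-\cL_0)^{-1}X$, then
\begin{equation}\label{eq:ito}
\Big\|\sup_{s\le t\le s+\delta}\Big|\int_s^tX(\om_r)\dd r\Big|\Big\|_{L^p(\PP_\mu)}
\lesssim\sqrt\delta\,\tn X,\qquad
\|M^V_t\|_{L^2(\PP)}\lesssim\sigma\sqrt t\,\tn X .
\end{equation}
\end{proposition}

\begin{proof}
Let $r=p/2\ge2$. By interpolation,
$\|f\|_{L^{r'}}\le\|f\|_{L^1}^{1-2/r}\|f\|_{L^2}^{2/r}\le e^{C_0}$. So
\eqref{eq:transfer} follows from H\"older's inequality.

Let $X$ have degree $n$. The kernel of the $H$-valued polynomial
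$\Lambda^{1/2}\partial V$ is bounded in modulus by
$n|x|(\lambda_{j^1}+\dots+\lambda_{j^n})^{-1/2}$. Hence Lemma~\ref{lem:mom} gives
$\|\Lambda^{1/2}\partial V\|_{L^p(\mu)}\lesssim\tn X$. Continuous martingales starting
at zero satisfy $\|\sup|M|\|_{L^p}\le C\sqrt p\,\|\ip M^{1/2}\|_{L^p}$, see
\cite{CK91}. Together with \eqref{eq:trick}, stationarity and $\sigma\sqrt p=2$, this
proves the first bound in \eqref{eq:ito}. Since $M^V$ is also a martingale under
$\PP$, the second one follows from It\^o's isometry and \eqref{eq:transfer}.
\end{proof}

\section{The hydrostatic limit}\label{sec:main}

\subsection{Notion of solution and main results}
Let $\cH^{\pm1}$ be the completions of $\cP$ in the norms
$\|X\|_{\pm1}=\|(1-\cL_0)^{\pm1/2}X\|_{L^2(\mu)}$. Assume that $\eps>0$ or
$\theta>3/2$. Lemma~\ref{lem:gen} below shows that, for $X\in\cP$, the polynomials
$\cG X$ converge in $\cH^{-1}$ as $N\to\infty$. This defines $\cL X$ for $N=\infty$.

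Following \cite{GuP20,GPP24}, a continuous $\R^J$-valued process $(\om_t)_{t\ge0}$ is
called an \emph{energy solution} of \eqref{eq:vort} if the following two conditions
hold.
\begin{itemize}
\item[(i)] There is $C>0$ such that, for all $t\ge0$, the law of $\om_t$ has a density
with $L^2(\mu)$-norm at most $C$, and
\[
\E\sup_{s\le t}\Big|\int_0^sX(\om_r)\dd r\Big|\le C(1+t)\|X\|_{-1},\qquad X\in\cP .
\]
This defines $\int_0^tX(\om_r)\dd r$ for all $X\in\cH^{-1}$ by continuity.
\item[(ii)] For $X\in\cP$, the process $X(\om_t)-X(\om_0)-\int_0^t\cL X(\om_r)\dd r$ is
a martingale.
\end{itemize}
The \emph{solution with parameters} $(\eps,N)$ is the solution of \eqref{eq:gal} if
$N<\infty$, and the energy solution if $N=\infty$. Convergence in law refers to the
product topology of $C([0,T])^J$, for every $T>0$.

\begin{theorem}[Well-posedness and hydrostatic limit for fixed noise]\label{thm:wp}
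Let $\theta\ge1$, and assume that $\eps>0$ or $\theta>3/2$. Fix $\sigma\in(0,1]$ and a
probability density $f\in L^2(\mu)$.
\begin{itemize}
\item[(a)] Equation \eqref{eq:vort} has an energy solution with initial law $f\mu$,
and its law is unique. It is the limit in law of the Galerkin approximations.
\item[(b)] If $\theta>3/2$, then the solutions with parameters $(\eps,N)\to(0,\infty)$
and initial law $f\mu$ converge in law to the energy solution of the stochastic
primitive equations, that is, of \eqref{eq:vort} with $\eps=0$.
\end{itemize}
\end{theorem}

\begin{theorem}[Eddy viscosity]\label{thm:eddy}
Let $1\le\theta\le3/2$. Let $\om^n$ be the solutions for a sequence of parameters
$(\eps_n,N_n)$ as in \textup{(NS)} or \textup{(G)} and intensities $\sigma_n\in(0,1]$.
Assume that the initial laws satisfy \eqref{eq:init} with a fixed $C_0$, and that
\[
\sigma_n^2D_n\to\tau\in[0,\infty],
\]
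where $D_n$ is given by \eqref{eq:D}.
\begin{itemize}
\item[(a)] Let $\tau<\infty$. Suppose that the coordinates of $\om_0^n$ converge in
probability to those of a given $\bar\om\in H$. Then \eqref{eq:limit} has a unique
weak solution $\om$, and for all $\ph\in\cS$
\[
\sup_{t\le T}|\ip{\om^n_t-\om_t,\ph}|\to0\quad\text{in probability.}
\]
\item[(b)] If $\tau=\infty$, then $\int_0^t\ip{\om^n_s,\ph}\dd s\to0$ in probability for
all $t>0$ and $\ph\in\cS$.
\end{itemize}
\end{theorem}

\begin{corollary}[Sharp thresholds]\label{cor}\leavevmode
\begin{itemize}
\item[(a)] Let $\theta=1$, $N=\infty$ and $\om^\eps_0=\bar\om+\sigma_\eps\zeta$, where
$0\ne\bar\om\in H$ and $\sigma_\eps\to0$. Then $\om^\eps$ converges, in the sense of
Theorem~\ref{thm:eddy}\textup{(a)}, to the solution of the deterministic primitive
equations without eddy viscosity if and only if $\sigma_\eps^2/\eps\to0$.
\item[(b)] Let $\theta\ge1$ and fix $\sigma$. In both cases \textup{(NS)} and
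\textup{(G)}, the stationary solutions converge in law if $\theta>3/2$, and no
subsequence converges in law if $\theta\le3/2$.
\end{itemize}
\end{corollary}

\begin{remark}[Scope of the results]
The uniqueness in Theorem~\ref{thm:wp} is uniqueness in law; we do not improve the
range $\theta>3$ for pathwise uniqueness in \cite{GrP22}. Corollary~\ref{cor}(b)
concerns the two approximations above and does not exclude solutions obtained by
other means. The proofs use the invariance of $\mu$, and they do not cover
deterministic initial data.
\end{remark}

\begin{remark}[Lateral walls]
Up to normalization, the setting of \cite{GrP22} is the subspace of functions which
are odd in $x$. It is preserved by the non-linearity, and all results hold in it with
$\Gamma$ replaced by $\Gamma/2$. Indeed, only the limit in Lemma~\ref{lem:eddy}
changes. For odd test functions the sum \eqref{eq:b} has a sine--sine part and a
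cosine--cosine part, and only the former is kept. The difference of the two parts
involves finitely many horizontal frequencies, so it tends to zero.
\end{remark}

\subsection{Non-linear estimates}
We extend functions oddly in $z$ and expand them in exponentials
$e^{\mathrm ih\cdot(x,z)}$ with $h\in\Z^2$ and $h_2\neq0$. Then
\[
q_\eps(f,g;\ph)=2\pi^2\sum_{h,\ell}c(h,\ell)\hat f(h)\hat g(\ell)\hat\ph(-h-\ell),
\qquad c(h,\ell)=\tfrac12(h\times\ell)\big(a(h)-a(\ell)\big),
\]
where $h\times\ell=h_1\ell_2-h_2\ell_1$. Each $e_j$ has at most four non-zero Fourier
coefficients, located at $(\pm j_1,\pm j_2)$. So the norms $\|\cdot\|_2$ and
$\|\cdot\|_*$ of a kernel are bounded by a constant times those of its Fourier
kernel, and we estimate the latter. All frequencies below have non-zero second
component and length at most $N$.

Put $\ip h=a(h)^{-1/2}$. Then $\ip h^2\ge h_2^2$ and $\ip h^2\ge1+\eps^2h_1^2$. The
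definition of $D$ gives
$\sum_{|n|\le N}(1+|n|)^{2-2\theta}(1+\eps^2n^2)^{-1}\lesssim D$. Therefore, for
$m,K\ge1$,
\begin{equation}\label{eq:basic}
\sum_{|h_2|\ge m}|h|^{2-2\theta}\ip h^{-4}\lesssim\frac Dm,\qquad
\sum_{|h|>K/2}|h|^{-2}h_2^{-2}\lesssim\frac1K .
\end{equation}

\begin{lemma}[Estimates on the coefficients]\label{lem:coef}
For every frequency $k$,
\begin{equation}\label{eq:sum}
\sum_{h+\ell=k}\frac{c(h,\ell)^2}{\lambda_h+\lambda_\ell}\lesssim Dk_2^2+|k|,\qquad
\sup_{h+\ell=k}\frac{|c(h,\ell)|}{(\lambda_h+\lambda_\ell)^{1/2}}\lesssim|k_2| .
\end{equation}
Let $R\ge1$, and suppose that $\big||h_i|-|\ell_i|\big|\le R$ for $i=1,2$. Then, with
constants depending on $R$, one has $|\ell|\asymp|h|$, $|\ell_2|\asymp|h_2|$ and
\begin{equation}\label{eq:near}
|c(h,\ell)|\lesssim|h||h_2|\ip h^{-3};\qquad
|c(h,\ell)|\lesssim|h|\ip h^{-3}\quad\text{if }|h+\ell|\le R .
\end{equation}
\end{lemma}

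\begin{proof}
Let $h+\ell=k$. Then $h\times\ell=h\times k=k\times\ell$. By symmetry it suffices to
prove \eqref{eq:sum} with $c$ replaced by $(|h_1k_2|+|h_2k_1|)a(h)$. We use that
$\lambda_h+\lambda_\ell$ dominates both $|h|^{2\theta}$ and a multiple of
$h_1^2+|k|^2$. The sum is thus bounded by a constant times
\[
k_2^2\sum_h|h|^{2-2\theta}\ip h^{-4}+k_1^2\sum_h\frac{h_2^{-2}}{h_1^2+|k|^2}
\lesssim Dk_2^2+|k| .
\]
The second bound in \eqref{eq:sum} follows from $|h_2|a(h)\le1\le|k_2|$.

For \eqref{eq:near}, note that $\ip h,\ip\ell\ge1$ and $|\ip h-\ip\ell|\le2R$. Hence
$|a(h)-a(\ell)|\lesssim\ip h^{-3}$. Moreover $|h\times\ell|\lesssim|h||h_2|$, and
$|h\times\ell|\le|h||h+\ell|$.
\end{proof}

Fix $\ph\in\cS$ and $R\ge1$ with $\ph=\Pi_R\ph$, and let $2R\le K\le N<\infty$. We split
\[
Q_\ph=Q^K_\ph+Q^>_\ph,\qquad Q_\ph^K(\om)=Q_\ph(\Pi_K\om).
\]
By \eqref{eq:alg} both terms are Wick polynomials of degree two, and $Q^>_\ph$ involves
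only modes with $|j|>K/2$. The \emph{corrector} is $U=(-\cL_0)^{-1}Q^>_\ph$. Its kernel
is
\[
u_{ij}=\frac{q(e_i,e_j;\ph)}{\lambda_i+\lambda_j}\,\mathbf 1_{\{\max(|i|,|j|)>K\}} .
\]
We define $b\in\cS$ by
\begin{equation}\label{eq:b}
\ip{g,b}=\frac2D\sum_{i,j}q(e_i,e_j;g)\,u_{ij},\qquad g\in H .
\end{equation}

\begin{lemma}[Replacement of the high frequencies]\label{lem:replace}
One has $\tn{Q_\ph}\lesssim1+\sigma\sqrt D$. Under \eqref{eq:init}, for $t\le T$,
\begin{multline}\label{eq:replace}
\Big\|\ip{\om_t-\om_0,\ph}+\int_0^t\big(\ip{\om_s,\Lambda\ph}-Q^K_\ph(\om_s)
+\sigma^2D\ip{\om_s,b}\big)\dd s\Big\|_{L^2(\PP)}\\
\lesssim(1+\sigma\sqrt D)(K^{-1/2}+\sigma).
\end{multline}
\end{lemma}

\begin{proof}
By \eqref{eq:near}, the Fourier kernels of $Q_\ph$ and $Q^>_\ph$, divided by
$(\lambda_h+\lambda_\ell)^{1/2}$, are bounded by
$C|h|^{1-\theta}\ip h^{-3}\mathbf 1_{\{|h+\ell|\le R\}}$. The $\|\cdot\|_*$-norm of this
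kernel is bounded by Schur's test, and its $\ell^2$-norm is $O(\sqrt D)$ by
\eqref{eq:basic}. Hence
\begin{equation}\label{eq:Q}
\tn{Q_\ph}+\tn{Q_\ph^>}\lesssim1+\sigma\sqrt D .
\end{equation}
The Fourier kernel of $U$ satisfies
\begin{equation}\label{eq:u}
|\hat u(h,\ell)|\lesssim|h|^{1-2\theta}\ip h^{-3}\,
\mathbf 1_{\{|h|>K/2,\ |h+\ell|\le R\}} .
\end{equation}
So $\|u\|_2\lesssim K^{-1/2}$ by \eqref{eq:basic}. Lemma~\ref{lem:mom} and
\eqref{eq:transfer} then give
\begin{equation}\label{eq:U}
\|U(\om_t)\|_{L^2(\PP)}\lesssim K^{-1/2}\qquad\text{for all }t\ge0 .
\end{equation}

Next, $\cG U=2\sum_{i,j}u_{ij}\om_iQ_{e_j}(\om)$ is a homogeneous cubic polynomial. It
is therefore the sum of the Wick polynomial $Y$ with the same kernel and of a linear
function. For $g\in\cS$ the antisymmetry of $\cG$ yields
\[
\E_\mu\big[\ip{\om,g}\,\cG U\big]=-\E_\mu[Q_gU]
=-2\sigma^4\sum_{i,j}q(e_i,e_j;g)u_{ij}=-\sigma^4D\ip{g,b}.
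\]
Thus $\cG U=Y-\sigma^2D\ip{\om,b}$.

Before symmetrization, the Fourier kernel of $Y$ is $2\hat u(h,k+k')c(k,k')$. Let
$\tilde y$ be this kernel divided by $(\lambda_h+\lambda_k+\lambda_{k'})^{1/2}$.
Symmetrization does not increase its norms, so $\tn Y\lesssim[\tilde y]$. We first sum
over $k+k'=\ell$ by means of \eqref{eq:sum}. Then \eqref{eq:u} and \eqref{eq:basic} give
\begin{align*}
\|\tilde y\|_2^2&\lesssim\sum_{h,\ell}|\hat u(h,\ell)|^2(D\ell_2^2+|\ell|)\\
&\lesssim D\sum_{|h|>K/2}|h|^{-2}h_2^{-4}+\frac1K\sum_h|h|^{2-2\theta}\ip h^{-6}
\lesssim\frac DK .
\end{align*}
For unit vectors $f,f',f''\in\ell^2$ we have $\sum_{k+k'=\ell}|f'_kf''_{k'}|\le1$. So
the second bound in \eqref{eq:sum} gives
\[
\sum|\tilde y(h,k,k')||f_hf'_kf''_{k'}|\lesssim\sum_{h,\ell}|\hat u(h,\ell)||\ell_2||f_h|
\lesssim\Big(\sum_{|h|>K/2}|h|^{-2}h_2^{-4}\Big)^{1/2}\lesssim K^{-1/2}.
\]
Altogether,
\begin{equation}\label{eq:Y}
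\tn Y\lesssim(1+\sigma\sqrt D)K^{-1/2}.
\end{equation}

Finally, we add the It\^o formulas for $\ip{\om,\ph}$ and for $U$, and use
$\cL_0U=-Q^>_\ph$. The expression inside the norm in \eqref{eq:replace} equals
\[
U(\om_0)-U(\om_t)+\int_0^tY(\om_s)\dd s+M^U_t+M_t^{\ip{\cdot,\ph}} .
\]
The claim follows from \eqref{eq:Q}, \eqref{eq:U}, \eqref{eq:Y} and
Proposition~\ref{prop:transfer}.
\end{proof}

\begin{lemma}[Identification of the eddy viscosity]\label{lem:eddy}
Let $\theta\le3/2$, and fix $\ph$ and $K$. In the limits \textup{(NS)} and \textup{(G)}
with finite $N$, the vectors $b$ converge weakly in $H$ to the vector $b_\ph$
determined by
\[
\ip{g,b_\ph}=\cK(g,\ph),\qquad g\in H^\theta .
\]
In particular, $\|\Lambda^{-1/2}(b-b_\ph)\|\to0$.
\end{lemma}

\begin{proof}
If $u_{ij}\ne0$, then $\big||i_1|-|j_1|\big|\le R$ and $|i_2-j_2|\le R$. So for each $i$
there are boundedly many such $j$, and \eqref{eq:near} and \eqref{eq:u} give
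\[
|q(e_i,e_j;g)\,u_{ij}|\lesssim|i|^{2-2\theta}\ip i^{-4}\|g\| .
\]
By \eqref{eq:basic}, $b$ is bounded in $H$, and the terms with $i_2\ge m$ contribute
$O(\|g\|/m)$ to \eqref{eq:b}. It therefore suffices to fix $g\in\cS$ and the vertical
indices $(i_2,j_2)=(m,m')$, and to compute the limit of the corresponding part of
\eqref{eq:b}. Constants may now depend on $g$, $m$ and $m'$.

We pass to the basis $E_{n,m}=(2\pi)^{-1/2}e^{\mathrm inx}s_m(z)$ and extend $q$
trilinearly. This is a unitary change within the joint eigenspaces of $\partial_x^2$
and $\partial_z^2$, and it conjugates one factor in \eqref{eq:b}. Write
\[
\ph=(2\pi)^{-1/2}\sum_ke^{\mathrm ikx}\ph_k(z),\qquad
\ph_k^{mm'}=\int_0^\pi s_ms_{m'}\ph_k'\dd z,
\]
and similarly for $g$. Put $\alpha(\kappa)=(m^2+\kappa^2)^{-1}-(m'^2+\kappa^2)^{-1}$. For
$n+n'+k=0$, the second expression for $q_\eps$ in Section~\ref{sec:form} gives
\begin{align*}
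q_\eps(E_{n,m},E_{n',m'};\ph)
&=\frac{\mathrm i\,\big(n\,a(n,m)+n'a(n',m')\big)}{2\sqrt{2\pi}}\,\ph_k^{mm'}
+O\Big(\frac1{1+\eps^2n^2}\Big)\\
&=\frac{\mathrm i\,n\,\alpha(\eps n)}{2\sqrt{2\pi}}\,\ph_k^{mm'}
+O\Big(\frac1{1+\eps^2n^2}\Big).
\end{align*}
The denominator in $u_{ij}$ is $2|n|^{2\theta}(1+O(1/|n|))$. Hence the errors in the
$n$-th term of the sum are $O\big((1+|n|)^{1-2\theta}(1+\eps^2n^2)^{-1}\big)$. Since
$D\to\infty$, their sum is $o(D)$. Removing the cut-off at $K$ and replacing the
cut-off at $N$ by $|n|\le N$ changes boundedly many terms, each of size $O(1)$. So the
$(m,m')$-part of \eqref{eq:b} equals
\[
\frac1{8\pi D}\sum_{0<|n|\le N}|n|^{2-2\theta}\alpha(\eps n)^2\;
\sum_kg_k^{mm'}\overline{\ph_k^{mm'}}+o(1).
\]
By the definitions of $D$ and $\nu$, the factor in front of the sum over $k$ converges
to $\frac1{4\pi}\int\alpha^2\dd\nu$. In case (NS) with $\theta<3/2$ it is a Riemann sum
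with mesh $\eps$.

The numbers $\alpha(\kappa)\ph_k^{mm'}$ are the matrix elements, in the basis $(s_m)$, of
the commutator of $(\kappa^2-\partial_z^2)^{-1}$ with multiplication by $\ph_k'$. This
commutator has the integral kernel $G_\kappa(z,z')(\ph_k'(z')-\ph_k'(z))$. Summing over
$m$, $m'$ and $k$ by Parseval's identity, we obtain $\ip{g,b}\to\cK(g,\ph)$. The identity
for $b_\ph$ extends to $g\in H^\theta$ by Lemma~\ref{lem:K}. The last claim holds
because $\Lambda^{-1/2}$ is compact.
\end{proof}

\begin{lemma}[Tightness]\label{lem:tight}
Any family of solutions with $N<\infty$, with \eqref{eq:init} for a fixed $C_0$ and with
$\sigma^2D$ bounded is tight in $C([0,T])^J$.
\end{lemma}

\begin{proof}
Fix $j$. By \eqref{eq:gal}, \eqref{eq:ito} and \eqref{eq:Q}, the oscillation of $\om_j$ on
an interval of length $\delta$ is $O(\sqrt\delta)$ in $L^p(\PP_\mu)$. Cover $[0,T]$ by
$O(1/\delta)$ such intervals. The modulus of continuity at scale $\delta$ is then
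$O(\delta^{1/2-1/p})=O(\delta^{1/4})$ in $L^p(\PP_\mu)$, and by \eqref{eq:transfer} also
in $L^2(\PP)$. The initial values are bounded in $L^2(\PP)$ by Lemma~\ref{lem:mom} and
\eqref{eq:transfer}.
\end{proof}

\subsection{Well-posedness}\label{sec:wp}

\begin{lemma}[The limiting generator]\label{lem:gen}
Fix $\sigma$. Let $N\to\infty$, and let either $\eps>0$ be fixed, or $\theta>3/2$ and
$\eps$ converge. For $X\in\cP$, the polynomials $\cG X$ converge in $\cH^{-1}$ to a limit
which depends only on the limit of $\eps$. The limiting operator $\cG$ is antisymmetric
and changes the degree of Wick polynomials by $\pm1$. For Wick polynomials $X$ and $Y$
of degrees $n$ and $n+1$,
\begin{equation}\label{eq:sector}
|\ip{Y,\cG X}_{L^2(\mu)}|\le C(n+1)\|X\|_1\|Y\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ depend only on the modes $|j|\le R$, and let $K\ge2R$. We have
\[
\cG X=\sum_{|j|\le R}(Q^K_{e_j}+Q^>_{e_j})\,\partial_jX .
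\]
The terms with $Q^K_{e_j}$ converge coefficientwise. The polynomials $Q^>_{e_j}$ and
$\partial_jX$ depend on disjoint sets of coordinates. So \eqref{eq:near} gives
\[
\|Q^>_{e_j}\partial_jX\|_{-1}^2\le\|Q^>_{e_j}\|_{-1}^2\|\partial_jX\|^2_{L^2(\mu)}
\lesssim\sum_{|h|>K/2}|h|^{2-2\theta}\ip h^{-6}.
\]
Under either hypothesis the right-hand side tends to zero as $K\to\infty$, uniformly
along the sequence. This proves the convergence. It also shows that the remaining
claims need only be checked for $N<\infty$, with a uniform constant.

By the product formula for Wick polynomials, $\cG$ maps degree $n$ to the degrees
$n+1$, $n-1$ and $n-3$. The last component vanishes by antisymmetry. If $x$ is the
kernel of $X$, then the component of degree $n+1$ has as kernel the symmetrization of
$n\,q\big(e_i,e_j;x(\cdot,j^2,\dots,j^n)\big)$. By \eqref{eq:sum},
\[
\sum_{i,j}\frac{q(e_i,e_j;g)^2}{\lambda_i+\lambda_j}\lesssim D\|\Lambda^{1/2}g\|^2,
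\qquad g\in\cS .
\]
Hence the squared $\cH^{-1}$-norm of this component is at most
\[
CD\sigma^{2n+2}(n+1)!\,n^2\sum\lambda_{j^1}x(j^1,\dots,j^n)^2\le CD\,n(n+1)\|X\|_1^2 .
\]
Since $D$ stays bounded, \eqref{eq:sector} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
\emph{Step 1: Existence.} Take parameters as in Lemma~\ref{lem:gen}, with $N<\infty$. The
solutions are tight by Lemma~\ref{lem:tight}. They satisfy (i) with a uniform constant.
Indeed, the density bound follows from $\E|Y|\le\|f\|_{L^2}\|Y\|_{L^2(\PP_\mu)}$. For the
second bound we apply in addition \eqref{eq:trick} and Doob's inequality to
$V=(-\cL_0)^{-1}(X-\E_\mu X)$. Here
$\sigma^2\E_\mu\|\Lambda^{1/2}\partial V\|^2\le2\|X\|_{-1}^2$, because all
$\lambda_j\ge1$.

Condition (i) passes to every limit in law. To obtain (ii), we approximate the limit of
$\cG X$ in $\cH^{-1}$ by a fixed polynomial. The error is uniformly small by
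Lemma~\ref{lem:gen} and (i), and polynomials are uniformly integrable by the density
bound. So every limit point is an energy solution.

\emph{Step 2: The resolvent.} Let $N=\infty$ and $\gamma>0$. We claim that
$(\gamma-\cL)\cP$ is dense in $\cH^{-1}$. Suppose that $V\in\cH^1$ annihilates this
space. Let $V_n$ be the component of $V$ of degree $n$, and put
$V_{\le n}=V_0+\dots+V_n$. By \eqref{eq:sector} and approximation, $V$ also annihilates
$(\gamma-\cL)V_{\le n}$. Antisymmetry then gives
\[
\min\{\gamma,1\}\|V_{\le n}\|_1^2\le\ip{V_{n+1},\cG V_n}_{L^2(\mu)}
\le C(n+1)\|V_n\|_1\|V_{n+1}\|_1 .
\]
Since $\sum_n\|V_n\|_1\|V_{n+1}\|_1<\infty$, the right-hand side tends to zero along a
subsequence. Hence $V=0$.

Given $Y\in\cP$, we can thus choose $X_n\in\cP$ with $(\gamma-\cL)X_n\to Y$ in $\cH^{-1}$.
We have $\ip{X,(\gamma-\cL)X}_{L^2(\mu)}\ge\min\{\gamma,1\}\|X\|_1^2$ for $X\in\cP$. So
$X_n$ converges in $\cH^1$ to a limit, which we call $R_\gamma Y$.

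\emph{Step 3: Uniqueness.} Let $\om$ be an energy solution, and let $Z$ be a bounded
function of the path up to time $s$. By (ii),
\[
\E[ZX_n(\om_s)]=\gamma\int_0^\infty e^{-\gamma t}\,
\E\Big[Z\int_s^{s+t}(\gamma-\cL)X_n(\om_r)\dd r\Big]\dd t .
\]
By (i) we may let $n\to\infty$, and obtain
\[
\E[Z\,(R_\gamma Y)(\om_s)]=\int_0^\infty e^{-\gamma t}\,\E[ZY(\om_{s+t})]\dd t .
\]
The function $t\mapsto\E[ZY(\om_{s+t})]$ is continuous and bounded. Hence it is
determined by the joint law of $Z$ and $\om_s$. Since $\cP$ is dense in $L^2(\mu)$, the
same holds for all bounded measurable $Y$. By induction, the initial law determines all
finite-dimensional distributions.

Steps 1 and 3 prove (a), and they prove (b) for sequences with finite $N$. If a member of
the sequence has $N=\infty$, then by (a) we may replace it by a Galerkin approximation
with $N$ arbitrarily large and with an arbitrarily close law. This proves (b) in general.
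\end{proof}

\subsection{Convergence for vanishing noise}

\begin{proof}[Proof of Theorem~\ref{thm:eddy}]
By Theorem~\ref{thm:wp}(a), a solution with $N_n=\infty$ can be replaced by one with
$n/\eps_n\le N_n<\infty$ whose law is within $1/n$ in the Prokhorov metric. So we may
assume that all $N_n$ are finite. We drop the index $n$ from the parameters.

\emph{Step 1: Regularity of limit points.} Let $\tau<\infty$. Then $\sigma\to0$, because
$D\to\infty$. By Lemma~\ref{lem:tight} a subsequence converges in law to a process $\om$
with $\om_0=\bar\om$. Fix $\rho>0$ with $\rho^2>8C_0$. For $g\in\cS$ with $\|g\|=1$,
\eqref{eq:transfer} gives
\[
\PP\big(\ip{\om^n_t,g}>\rho\big)\le\exp\big((C_0-\rho^2/4)/\sigma^2\big)\to0 .
\]
Using countably many $t$ and $g$, we conclude that $\sup_t\|\om_t\|\le\rho$ almost surely.
In particular $\om$ is weakly continuous in $H$.

Now let $g\colon[0,T]\to\cS$ be a step function with
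$\int_0^T\|\Lambda^{1/2}g_t\|^2\dd t=1$. We apply \eqref{eq:trick} on each step. Under
$\PP_\mu$, the integral $\int_0^T\ip{\om^n_t,\Lambda g_t}\dd t$ is then the mean of two
centered Gaussian variables of variance $2\sigma^2$. Therefore
\[
\PP\Big(\int_0^T\ip{\om^n_t,\Lambda g_t}\dd t>\rho\Big)
\le\sqrt2\exp\big((C_0-\rho^2/8)/\sigma^2\big)\to0 .
\]
Taking a countable dense set of such $g$ gives
$\int_0^T\|\Lambda^{1/2}\om_t\|^2\dd t\le\rho^2$ almost surely.

\emph{Step 2: The limit equation.} Fix $\ph$, $t$ and $K$. In \eqref{eq:replace} we replace
$b$ by $\Pi_Kb_\ph$. By Proposition~\ref{prop:transfer} and Lemma~\ref{lem:eddy}, the error
in $L^2(\PP)$ is at most $C\|(1-\Pi_K)b_\ph\|+o(1)$. The resulting expression is a
continuous function of finitely many coordinates of the path, and its coefficients
converge. By Fatou's lemma,
\begin{multline*}
\E\Big|\ip{\om_t-\bar\om,\ph}+\int_0^t\big(\ip{\om_s,\Lambda\ph}
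-q_0(\Pi_K\om_s,\Pi_K\om_s;\ph)+\tau\ip{\om_s,\Pi_Kb_\ph}\big)\dd s\Big|\\
\le C\big(K^{-1/2}+\|(1-\Pi_K)b_\ph\|\big).
\end{multline*}
The form $q_0(\cdot,\cdot;\ph)$ is bounded on $H^\theta$. So Step 1 allows us to let
$K\to\infty$, and $\om$ is almost surely a weak solution of \eqref{eq:limit}. By
Proposition~\ref{prop:uniq} it is deterministic and does not depend on the subsequence.
This proves (a).

\emph{Step 3: The case $\tau=\infty$.} Fix $\ph$ and take $K=2R$. By Lemma~\ref{lem:mom} and
\eqref{eq:transfer}, the terms on the left of \eqref{eq:replace} which do not contain $b$
are bounded in $L^2(\PP)$. Hence
\[
\Big\|\int_0^t\ip{\om^n_s,b}\dd s\Big\|_{L^2(\PP)}\lesssim\frac{1+\sigma\sqrt D}{\sigma^2D}\to0 .
\]
For $g\in\cS$, Proposition~\ref{prop:transfer} and Lemma~\ref{lem:eddy} now give
\[
\limsup_{n\to\infty}\Big\|\int_0^t\ip{\om^n_s,g}\dd s\Big\|_{L^2(\PP)}
\le C\|\Lambda^{-1/2}(g-b_\ph)\|,
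\]
where $C$ does not depend on $\ph$. If $y\in H$ is orthogonal to $\Lambda^{-1/2}b_\ph$ for
all $\ph\in\cS$, then $\cK(\Lambda^{-1/2}y,\cdot)$ vanishes on $\cS$, and $y=0$ by
Lemma~\ref{lem:K}. So the subspace $\{\Lambda^{-1/2}b_\ph:\ph\in\cS\}$ is dense in $H$, and
the right-hand side can be made arbitrarily small. This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Here $D=1/\eps$, so sufficiency is the case $\tau=0$ of Theorem~\ref{thm:eddy}.
Conversely, suppose that $\om^\eps$ converges to the solution $\om$ of \eqref{eq:limit}
without eddy viscosity, and that $\sigma_\eps^2/\eps\to\tau\in(0,\infty]$ along a
subsequence. If $\tau<\infty$, then $\om$ also solves \eqref{eq:limit} with this $\tau$.
Hence $\cK(\om_s,\cdot)=0$ on $\cS$ for almost every $s$, and $\om_s=0$ by
Lemma~\ref{lem:K}. If $\tau=\infty$, then $\om=0$ by Theorem~\ref{thm:eddy}(b). In both
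cases weak continuity gives $\bar\om=0$, a contradiction.

(b) For $\theta>3/2$ this is Theorem~\ref{thm:wp}(b). For $\theta\le3/2$ we have
$\sigma^2D\to\infty$. By Theorem~\ref{thm:eddy}(b), any limit in law would be a continuous
process which vanishes identically, while its initial law is $\mu$. This is impossible.
\end{proof}

\end{document}
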